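\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\Prob{\mathbf{P}}
\newcommand\kbar{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[The support of the square-and-add Markov chain]{The density of the support of the square-and-add Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv 1 \pmod 4$ be prime, and consider the Markov chain $X_{n+1}=X_n^2\pm1$ on $\F_p$. Diaconis, He and Isaacs asked for the support of its stationary distribution, and He conjectured that the density of this support tends to an explicit constant $0.58035\ldots$. We disprove the conjecture: for all large $p$ the density is less than $0.5802$, and it is less than $0.5796$ if $p\equiv1\pmod 8$. The proof identifies the backward trees of the chain with a multitype branching process that depends on the power of $2$ dividing $p-1$. We also show that the survival probability of this process is the limiting density of the states that can be occupied at time $n$, whenever $n\to\infty$ and $n=o(p^{1/12})$. If the chain equilibrates in that range, then it is also the density of the stationary support.
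\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $\varepsilon_1,\varepsilon_2,\ldots$ be independent and uniform on $\{\pm1\}$. The \emph{square-and-add chain} on $\F_p$ is
\begin{equation}\label{chain}
X_{n+1}=X_n^2+\varepsilon_{n+1}.
\end{equation}
Diaconis, He and Isaacs \cite{DHI} introduced it as a nonlinear version of the process of Chung, Diaconis and Graham \cite{CDG}. They observed that its stationary distribution has many zeros and can be very far from uniform on its support, and they raised the problem of describing it.

For $p\equiv3\pmod4$, He \cite{He} gives a formula for the stationary distribution. For $p\equiv1\pmod4$ he makes the following conjecture.

\begin{conjecture}[{\cite[Section 2.2]{He}}]\label{heconj}
For $p\equiv1\pmod4$ the chain \eqref{chain} has a unique stationary distribution $\pi$, and
$$\frac{\#\supp\pi}{p}\longrightarrow 1-\frac{(1+\alpha)^2}{4}=0.58035\ldots$$
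as $p\to\infty$, where $\alpha=0.29559\ldots$ is the smallest positive root of $x^4+2x^2-4x+1$.
\end{conjecture}

The constant comes from a heuristic of Cowan, which replaces the transition graph by a random directed graph and applies work of Cooper and Frieze \cite{CF}. It agrees with computations of Butler, reported in \cite{He}, that give a density of about $58\%$.

Our first result shows that the conjectured limit is not attained along any sequence of primes. Let $R_p$ be the set of recurrent states, that is, the union of the supports of all stationary distributions.

\begin{theorem}\label{mainone}
For every sufficiently large prime $p\equiv1\pmod4$ we have $\#R_p<0.5802\,p$. If also $p\equiv1\pmod8$, then $\#R_p<0.5796\,p$. In particular, Conjecture \ref{heconj} is false.
\end{theorem}

Our second result identifies the constants that take the place of the conjectured one. Let $\mu_n$ be the law of $X_n$ when $X_0$ is uniform, and put $I_n=\supp\mu_n$. Then
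$$I_0\supseteq I_1\supseteq I_2\supseteq\cdots\supseteq R_p.$$
For each $e\geq2$ we define an explicit branching process with $4^e$ types (Definition \ref{process}). Let $s_e$ be its survival probability and $U_e$ its normalized limiting size. We write $v_2$ for the $2$-adic valuation.

\begin{theorem}\label{maintwo}
Fix $e\geq2$. Let $p\to\infty$ through primes with $v_2(p-1)=e$, and let $n=n(p)$ satisfy $n\to\infty$ and $n=o(p^{1/12})$. Then
\begin{enumerate}
\item $\#I_n/p\to s_e$;
\item for $y$ uniform in $\F_p$, the number $p\mu_n(y)$ converges in law to $U_e$.
\end{enumerate}
Moreover $0.5797<s_2<0.5802$, while $s_e<0.5796$ for all $e\geq3$.
\end{theorem}

\begin{corollary}\label{mixcor}
Let $p\to\infty$ with $v_2(p-1)=e\geq 2$ fixed. Suppose that there are stationary distributions $\pi_p$ and times $n=o(p^{1/12})$ such that the total variation distance between $\mu_n$ and $\pi_p$ tends to $0$. Then $\#\supp\pi_p/p\to s_e$.
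\end{corollary}

Theorems \ref{mainone} and \ref{maintwo} are unconditional. We do not prove the hypothesis of Corollary \ref{mixcor}, so for the stationary support itself our unconditional result is an upper bound only. We also leave open the uniqueness assertion in Conjecture \ref{heconj}.

The proofs concern the tree of predecessors of a state. Following Odoni \cite{Odoni}, we use the Chebotarev density theorem to replace this tree by the fixed subtree of a random Galois automorphism. We treat that subtree as a stochastic process under Haar measure, as Jones does in \cite{Jones07,Jones08}. Different branches tend to be independent because they ramify at different points, an argument used for a single map by Juul, Kurlberg, Madhu and Tucker \cite{JKMT}. Here, however, the critical point of $x^2-1$ is periodic, and this produces the identity
\begin{equation}\label{identity}
\bigl(1+\sqrt{1+t}\,\bigr)\bigl(1-\sqrt{1+t}\,\bigr)=-t.
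\end{equation}
Such identities govern the Galois theory of the single polynomial $x^2-1$; see \cite{Pink,ABCCF}. In our setting \eqref{identity} makes sibling branches depend on a common power residue symbol, which the random graph model does not see. Goksel, Xia and Boston \cite{GXB} found a comparable failure of a random model for the factorization of iterates.

In Section \ref{galois} we show that this residue symbol accounts for all dependence between siblings, and we derive the branching process. In Section \ref{density} we estimate its extinction probability and prove Theorem \ref{mainone}. Section \ref{irred} contains an irreducibility result that is uniform in the depth of the tree, and a second moment estimate that follows from it. In Section \ref{long} we combine these with martingale convergence to prove Theorem \ref{maintwo}.

\section{Galois Processes and Branching Processes}\label{galois}

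Throughout, $k=\F_p$ with $p\equiv1\pmod4$, and $i\in k$ is a square root of $-1$. We put
$$e=v_2(p-1),\qquad A=\Z/2^e\Z,\qquad \iota=2^{e-2}\in A.$$
Let $g_\pm(x)=\pm x^2-1$. A \emph{word of length $n$} is one of the $2^n$ compositions of $n$ of these maps.

For a field $F\supseteq k$ and a real function $h$ on $F$, write $Sh(z)=\sum h(u)$, where the sum is over $u\in F$ with $u^2=z$. Define functions on $F$ by $N_0=M_0=1$ and
\begin{align*}
N_{n+1}(y)&=SN_n(y+1)+SN_n(y-1),\\
M_{n+1}(t)&=SM_n(1+t)+SM_n(-1-t).
\end{align*}
For $F=k$, the function $N_n(y)$ counts the paths of length $n$ of the chain that end at $y$, so $p\mu_n=2^{-n}N_n$. Likewise $M_n(t)$ counts the pairs $(w,x)$ where $w$ is a word of length $n$, $x\in F$ and $w(x)=t$.

\begin{lemma}\label{change}
For all $n\geq0$ we have $N_{n+1}(y)=SM_n(y+1)+SM_n(y-1)$.
\end{lemma}

\begin{proof}
We show by induction that $SN_n=SM_n$. If this holds for $n$, then $N_{n+1}(y)+N_{n+1}(-y)$ and $M_{n+1}(y)+M_{n+1}(-y)$ both equal the sum of the four numbers $SM_n(\pm1\pm y)$. Since $Sh$ depends only on the even part of $h$, it holds for $n+1$.
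\end{proof}

Let $t$ be transcendental over $k$. Let $\Omega_t$ be the set of $\sigma\in\Gal(k(t)^{\rm sep}/k(t))$ that act on $\kbar$ by $x\mapsto x^p$. This is a coset of a compact group, and we give it the normalized Haar measure. For $\sigma\in\Omega_t$ we evaluate $M_n$ and $N_n$ in the fixed field $F_\sigma$ of $\sigma$. In this way $M_n(t)$ and $N_n(t)$ become random variables on $\Omega_t$.

Identify the group of $2^e$-th roots of unity in $k$ with $A$, and define a homomorphism $\ell:F_\sigma^*\to A$ by
$$\ell(x)=\sigma(z)/z,\qquad z^{2^e}=x.$$
Then $x$ is a square in $F_\sigma$ exactly when $\ell(x)$ is even. The element $\ell(i)=i^{(p-1)/2^e}$ has order $4$, and we choose $i$ so that $\ell(i)=\iota$. By Kummer theory over $\kbar(t)$, the random variables $\ell(t)$ and $\ell(1+t)$ are independent and uniform.

\begin{lemma}\label{indep}
Fix $n\geq0$, and let $p$ be large in terms of $n$. Let $u$ be transcendental over $k$, and put $u_j=i^ju$ for $0\leq j\leq3$. Then the four pairs
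$$Y_j=\bigl(\ell(1+u_j),\,M_n(u_j)\bigr)$$
on $\Omega_u$ are conditionally independent given $\ell(u)$.
\end{lemma}

\begin{proof}
Let $P\subset\Z$ be the set of values $w(0)$ for words $w$ of length at most $n+1$. It contains $0$, $-1$, and all critical values of words of length at most $n$. Its positive elements have the form $h^2-1$ and its negative elements have the form $-(h^2+1)$, with $h\in\Z$. Since $2$ is not a difference of two squares, $P\cap(-P)=\{0\}$. Hence for nonzero $r,r'\in P$, neither $r+r'$ nor $r^2+r'^2$ is divisible by $p$ once $p$ is large. So any two of the four sets $i^{-j}P\subset k$ meet only in $0$.

Let $C$ be the field obtained from $\kbar(u)$ by adjoining all $2$-power roots of $u$. Let $L_j$ be obtained from $C$ by adjoining a $2^e$-th root of $1+u_j$ and all solutions of $w(x)=u_j$, for all words $w$ of length at most $n$. Then $Y_j$ depends only on $\sigma|_{L_j}$. The extension $L_j/\kbar(u)$ is Galois with pro-$2$ group, hence tame, and it is unramified outside $i^{-j}P\cup\{\infty\}$.

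The intersection of $L_j$ with the compositum of the other three fields is therefore unramified outside $\{0,\infty\}$. A finite tame extension of $\kbar(u)$ with that property has the form $\kbar(u^{1/m})$, so the intersection is $C$. It follows that
$$\Gal(L_0L_1L_2L_3/C)=\prod_{j=0}^3\Gal(L_j/C).$$
Thus the $Y_j$ are conditionally independent given $\sigma|_C$.

It remains to see that their joint conditional law depends only on $\ell(u)$. For $\tau\in\Gal(C/\kbar(u))\cong\Z_2$ we have $\tau^{-1}\sigma\tau=\tau^{p-1}\sigma$ on $C$. Two values of $\sigma|_C$ that give the same $\ell(u)$ differ by an element of $2^e\Z_2=(p-1)\Z_2$, so they are conjugate by some such $\tau$. Conjugation by a lift of $\tau$ preserves the measure on $\Omega_u$ and the value of each $Y_j$. The two conditional laws therefore agree.
\end{proof}

\begin{definition}\label{process}
Consider the following branching process, whose individuals have types $(a,b)\in A^2$ and reproduce independently. If $b$ is odd, the individual has no children. If $b$ is even, choose $c$ uniformly among the two solutions of $2c=b$, and independently choose $(b_0,b_1,b_2,b_3)\in A^4$ uniformly subject to
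$$b_0+b_2=a+2\iota.$$
The individual then has four children, and child $j$ has type $(c+j\iota,b_j)$.

Let $Z_n$ be the size of generation $n$ when generation $0$ is one individual. Let $Z_n^*$ be its size when generation $0$ is the union of two independent copies of the following population: with probability $1/2$ it is empty, and otherwise it consists of two individuals of types $(a,b)$ and $(a+2\iota,b')$, with $a,b,b'$ independent and uniform. Put
$$s_e=\lim_{n\to\infty}\Prob(Z_n^*>0),\qquad U_e=\lim_{n\to\infty}2^{-n-1}Z_n^*.$$
\end{definition}

The second limit exists almost surely by Lemma \ref{martingale} below.

\begin{proposition}\label{tree}
Fix $n\geq0$, and let $p$ be large in terms of $n$. Given $\ell(t)=a$ and $\ell(1+t)=b$, the random variable $M_n(t)$ on $\Omega_t$ has the law of $Z_n$ started from type $(a,b)$.
\end{proposition}

\begin{proof}
This is clear for $n=0$. We assume it for $n$ and prove it for $n+1$. If $b$ is odd, then neither $1+t$ nor $-1-t$ is a square in $F_\sigma$, so $M_{n+1}(t)=0$.

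Put $u=\sqrt{1+t}$. The event that $\ell(1+t)$ is even is $\Omega_u$, and the conditional measure on it is Haar measure. On this event
$$M_{n+1}(t)=\sum_{j=0}^3M_n(u_j).$$
Put $c=\ell(u)$ and $b_j=\ell(1+u_j)$. We have $\Omega_{u_j}=\Omega_u$ and $\ell(u_j)=c+j\iota$. Apply Lemma \ref{indep}, and the induction hypothesis for each $u_j$. They show that $(c,b_0,\ldots,b_3)$ is uniform on $A^5$. They also show that, given this vector, the $M_n(u_j)$ are independent and have the laws of $Z_n$ started from the types $(c+j\iota,b_j)$.

Finally $\ell(1+t)=2c$, and \eqref{identity} gives $b_0+b_2=\ell(t)+2\iota$. Conditioning on $\ell(t)=a$ and $\ell(1+t)=b$ thus gives exactly the rule in Definition \ref{process}.
\end{proof}

We use the Chebotarev density theorem in the following form \cite[Proposition 6.4.8]{FJ}. Let $K/k(y)$ be a finite Galois extension, and let $\mathcal E\subseteq\Omega_y$ be a conjugation-invariant event that depends only on $\sigma|_K$. Then the number of unramified $y_0\in k$ whose Frobenius class satisfies $\mathcal E$ is $p\,\Prob(\mathcal E)+O(\sqrt p)$. The implied constant depends only on the degree and the genus of $K$.

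\begin{theorem}\label{local}
For all $n,m\geq0$,
$$\frac1p\,\#\{y\in k:N_{n+1}(y)=m\}=\Prob(Z_n^*=m)+O_n(p^{-1/2}).$$
The implied constant does not depend on $e$.
\end{theorem}

\begin{proof}
We may take $p$ large. Let $y$ be transcendental. Let $K_\pm$ be the splitting field over $k(y)$ of the polynomials $w(x)^2-(y\pm1)$, where $w$ runs over the words of length $n$. Then $SM_n(y\pm1)$ counts the roots of these polynomials that are fixed by $\sigma$.

With $P$ as in Lemma \ref{indep}, the finite branch points of $K_\pm$ lie in $\{r^2\mp1:r\in P\}$. These two sets are disjoint in $\Z$, and hence in $k$. So $K_+\kbar\cap K_-\kbar$ is a tame extension of $\kbar(y)$ unramified away from $\infty$, which must be trivial. Thus $SM_n(y+1)$ and $SM_n(y-1)$ are independent on $\Omega_y$.

With probability $1/2$ the element $y+1$ is not a square in $F_\sigma$, and then $SM_n(y+1)=0$. Otherwise $\sigma\in\Omega_u$ with $u=\sqrt{y+1}$, and $SM_n(y+1)=M_n(u)+M_n(-u)$. The same applies to $y-1$. By Lemmas \ref{change} and \ref{indep} and Proposition \ref{tree}, $N_{n+1}(y)$ has the law of $Z_n^*$.

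The extension $K_+K_-/k(y)$ is tame. Its degree and its number of branch points are bounded in terms of $n$, and so is its genus. For all but $O_n(1)$ values $y_0\in k$, the number of roots in $k$ of $w(x)^2-(y_0\pm1)$ equals the number of roots of $w(x)^2-(y\pm1)$ fixed by Frobenius at $y_0$. The Chebotarev density theorem completes the proof.
\end{proof}

\section{Density Results}\label{density}

Let $Q_n(a,b)=\Prob(Z_n=0)$ for the process started from type $(a,b)$. Assume $n\geq1$, so that $Q_n(a,b)=1$ for odd $b$. Put
$$m_n(a)=2^{-e}\sum_{b\text{ even}}Q_n(a,b),\qquad q_n(a)=\frac12+m_n(a).$$
Thus $q_n(a)$ is the average of $Q_n(a,b)$ over $b$, and $m_1=0$. Definition \ref{process} gives
\begin{equation}\label{top}
\Prob(Z_n^*=0)=\Bigl(\frac{1+d_n}{2}\Bigr)^2,\qquad d_n=2^{-e}\sum_{a\in A}q_n(a)\,q_n(a+2\iota).
\end{equation}
Conditioning on the types of the four children gives
\begin{equation}\label{rec}
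Q_{n+1}(a,2c)=q_n(c+\iota)\,q_n(c+3\iota)\,J_n(a,c),
\end{equation}
where $J_n(a,c)$ is the average over $\beta\in A$ of $Q_n(c,\beta)Q_n(c+2\iota,a+2\iota-\beta)$. Both halves $c$ and $c+2\iota$ of $2c$ give the same right side. Separating even and odd $\beta$, we find
\begin{equation}\label{conv}
J_n(a,c)=
\begin{cases}
m_n(c)+m_n(c+2\iota), & a\text{ odd},\\[3pt]
\displaystyle\frac12+2^{-e}\sum_{\beta\text{ even}}Q_n(c,\beta)\,Q_n(c+2\iota,a+2\iota-\beta), & a\text{ even}.
\end{cases}
\end{equation}
Note also that $m_{n+1}(a)$ is half the average of $Q_{n+1}(a,2c)$ over $c\in A$.

\smallskip
\noindent{\bf Remark.} Without the constraint on $b_0+b_2$ we would have $q_{n+1}=(1+q_n^4)/2$ and $d_n=q_n^2\to\alpha$. This is the prediction of Conjecture \ref{heconj}. The discrepancy is visible already for $n=2$. The unconstrained model gives $d_2=289/1024$. In fact $q_2(a)$ is $9/16$ for even $a$ and $1/2$ for odd $a$, so $d_2=290/1024$.
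\smallskip

\begin{lemma}\label{onemod8}
If $e\geq3$, then $d_6>0.2968$.
\end{lemma}

\begin{proof}
Let $x_n$ and $y_n$ be the minima of $m_n(a)$ over even and odd $a$ respectively. Put $G_n=(\frac12+x_n)^2$ and $H_n=(\frac12+y_n)^2$. Since $\iota$ is even, all $c+j\iota$ have the same parity. We use $J_n(a,c)\geq1/2$ for even $a$. Then \eqref{rec} and \eqref{conv} give
$$x_{n+1}\geq\frac{G_n+H_n}{8},\qquad y_{n+1}\geq\frac{G_nx_n+H_ny_n}{2}.$$
The right sides are increasing in $x_n$ and $y_n$. Rounding down at each step, we obtain these lower bounds:
$$
\begin{array}{c|cccccc}
n&1&2&3&4&5&6\\ \hline
x_n&0&0.0625&0.0708&0.0732&0.0739&0.0741\\
y_n&0&0&0.0098&0.0128&0.0137&0.0139
\end{array}
$$
Hence $d_6\geq(0.5741^2+0.5139^2)/2>0.2968$.
\end{proof}

\begin{lemma}\label{fivemod8}
If $e=2$, then $0.2959<\lim_n d_n\leq0.2966$.
\end{lemma}

\begin{proof}
Here $A=\Z/4\Z$ and $\iota=1$. The numbers $Q_n(a,b)$ increase with $n$, and we denote limits by dropping the subscript. The limits satisfy \eqref{rec} and \eqref{conv}. Define $x,y,G,H$ from $m$ as in the previous proof.

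For even $a$ we have $Q(a,0)\geq H/2$ and $Q(a,2)\geq G/2$. Inserting these bounds into \eqref{conv}, and using $G^2+H^2\geq2GH$, gives $J(a,0)\geq\frac12+GH/8$ for even $a$. For odd $a$ we have $Q(a,0)\geq2Hx$ and $Q(a,2)\geq2Gy$. Since $4m(a)=Q(a,0)+Q(a,2)$, it follows that
$$x\geq\frac{G+H}{8}+\frac{GH^2}{32},\qquad y\geq\frac{Hx}{2-G}.$$
The right sides are again increasing in $x$ and $y$. Starting from $(0,0)$, we obtain the successive lower bounds
$$
\begin{array}{c|ccccc}
x&0.0629&0.0714&0.0739&0.0745&0.0746\\ \hline
y&0&0.0093&0.0110&0.0115&0.0116
\end{array}
$$
Thus $d\geq(0.5746^2+0.5116^2)/2>0.2959$.

For the upper bound we show by induction that
$$
\bigl(Q_n(a,0),Q_n(a,2)\bigr)\leq
\begin{cases}
(0.135,\ 0.166),& a\text{ even},\\
(0.040,\ 0.008),& a\text{ odd},
\end{cases}
$$
in each coordinate. This holds for $n=1$. If it holds for $n$, then
$$q_n(1)q_n(3)\leq0.2622,\qquad q_n(0)q_n(2)\leq0.3310.$$
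By \eqref{conv}, the pair $(J_n(a,0),J_n(a,1))$ is at most $(0.512,\,0.501)$ for even $a$ and at most $(0.1505,\,0.024)$ for odd $a$. Multiplying as in \eqref{rec} gives the claim for $n+1$. Therefore $d_n\leq(0.2622+0.3310)/2=0.2966$ for all $n$.
\end{proof}

Together with \eqref{top}, these lemmas give
\begin{equation}\label{bounds}
0.5797<s_2<0.5802,\qquad s_e\leq\Prob(Z_6^*>0)<0.57958\quad(e\geq3).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainone}]
For every fixed $n$, Theorem \ref{local} gives
$$\frac{\#R_p}{p}\leq\frac{\#I_{n+1}}{p}=\Prob(Z_n^*>0)+O_n(p^{-1/2}),$$
uniformly in $e$. If $p\equiv1\pmod8$, take $n=6$ and apply \eqref{bounds}. If $p\equiv5\pmod8$, then $e=2$, and by \eqref{bounds} we may fix $n$ with $\Prob(Z_n^*>0)<0.5802$.
\end{proof}

\section{Irreducibility and Second Moments}\label{irred}

Lemma \ref{indep} requires that critical orbits do not collide modulo $p$, which we can ensure only for very small $n$. To go further we use second moments and the Weil bound, as Heath-Brown \cite{HB} does for a single quadratic polynomial. The curves that arise are irreducible at every depth.

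\begin{lemma}\label{irredlem}
Suppose $p>5$ and $\zeta\in\{-1,i,-i\}$. For any words $v$ and $w$, the polynomial $w(x')-\zeta v(x)$ is irreducible in $\kbar[x,x']$.
\end{lemma}

\begin{proof}
Let $t$ be transcendental, and put $a_0=t$ and $b_0=\zeta t$. Choose
$$a_{j+1}^2=\pm(1+a_j),\qquad b_{l+1}^2=\pm(1+b_l),$$
with signs given by the letters of $v$ and $w$, read from the outside in. Put $F_{j,l}=\kbar(a_j,b_l)$. We prove the following by induction on $j+l$:
\begin{enumerate}
\item[(i)] $[F_{j,l}:\kbar(t)]=2^{j+l}$;
\item[(ii)] $a_j^2-1$ is not a square in $F_{j,l}$ if $j\geq1$, and $b_l^2-1$ is not a square in $F_{j,l}$ if $l\geq1$.
\end{enumerate}
The lemma follows from (i) and Gauss's lemma. Both assertions are clear if $j=0$ or $l=0$, so let $j,l\geq1$.

By induction, neither $1+a_{j-1}$ nor $1+b_{l-1}$ is a square in $F_{j-1,l-1}$. So if (i) fails, their product is a square there. If $j\geq2$, multiply this product by its conjugate over $F_{j-2,l-1}$. We find that $1-a_{j-1}^2$ is a square in $F_{j-1,l-1}$, contrary to (ii). The case $l\geq2$ is symmetric. If $j=l=1$, the product is $(1+t)(1+\zeta t)$, which is not a square. This proves (i).

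For (ii) it suffices by symmetry to treat $a_j^2-1$; exchanging the two towers replaces $\zeta$ by $\zeta^{-1}$. Suppose that $a_j^2-1$ is a square in $F_{j,l}$. It is not a square in $F_{j,l-1}$, so $(a_j^2-1)(1+b_{l-1})$ is a square in $F_{j,l-1}$. If $l\geq2$, multiplying by the conjugate over $F_{j,l-2}$ contradicts the induction hypothesis as before.

Hence $l=1$. Write $t=f(a_j)$, where $f$ is a word of degree $D=2^j$. Then $(x^2-1)(1+\zeta f(x))$ is a square in $\kbar[x]$, and so is $1+f(x)$. Counted with multiplicity, $f'$ therefore has at least $D/2-1$ zeros above $-\zeta^{-1}$ and at least $D/2$ zeros above $-1$. Since $\deg f'=D-1$, there are no other critical values.

Let $g$ be the outermost letter of $f$, and put $r=g(\pm1)\in\{0,-2\}$. If $j=1$, then $1+\zeta f$ vanishes at $1$, so $r=-\zeta^{-1}$. If $j\geq2$, then $r$ is a critical value of $f$, because each letter has critical value $-1$. In both cases $r^4=1$ in $k$. This is impossible for $p>5$.
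\end{proof}

For functions on $k$ we take norms and inner products with respect to the uniform probability measure. Put $W_n=p\mu_n$.

\begin{proposition}\label{stable}
For $p>5$ and $n\geq m\geq0$ we have
$$\|W_{n+1}-W_{m+1}\|_1\ll 2^{-m/2}+n\,p^{-1/12},$$
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $Th(t)=\frac12\bigl(Sh(1+t)+Sh(-1-t)\bigr)$ and $V_n=2^{-n}M_n$, so that $V_{n+1}=TV_n$. Clearly $\|Th\|_1\leq\|h\|_1$. Write $h^\zeta(u)=h(\zeta u)$. We have $Th(-1)=h(0)$, and for $t\neq-1$,
$$Th(t)=\frac12\sum_{u^4=(1+t)^2}h(u).$$
Each $u\neq0$ occurs for exactly two values of $t$. Hence
\begin{equation}\label{ltwo}
\|Th\|_2^2=\frac12\sum_{\zeta^4=1}\langle h,h^\zeta\rangle-\frac{h(0)^2}{p}.
\end{equation}

By the Weil bound, an absolutely irreducible affine plane curve of degree $D$ over $k$ has $p+O(D^2\sqrt p)$ rational points \cite[Theorem 5.4.1]{FJ}. Now $p\langle V_j,V_l^\zeta\rangle$ is the average number of points on the curve $w(x')=\zeta v(x)$, as $v$ and $w$ run over the words of lengths $j$ and $l$. For $\zeta\neq1$, Lemma \ref{irredlem} therefore gives
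$$\langle V_j,V_l^\zeta\rangle=1+O\bigl(4^{\max(j,l)}p^{-1/2}\bigr).$$

Put $\Delta_j=V_{j+1}-V_j$. The main terms cancel in $\langle\Delta_j,\Delta_j^\zeta\rangle$ for $\zeta\neq1$. So \eqref{ltwo} gives
$$\|\Delta_{j+1}\|_2^2\leq\tfrac12\|\Delta_j\|_2^2+O(4^jp^{-1/2}).$$
Since $\|\Delta_0\|_2\leq1$, we obtain $\|\Delta_j\|_2^2\ll2^{-j}+4^jp^{-1/2}$. Thus $\|\Delta_j\|_1\ll2^{-j/2}$ as long as $2^j\leq p^{1/6}$. The sequence $\|\Delta_j\|_1$ is nonincreasing, so
$$\|\Delta_j\|_1\ll2^{-j/2}+p^{-1/12}\qquad\text{for all }j.$$
By Lemma \ref{change}, $W_{n+1}(y)=\frac12\bigl(SV_n(y+1)+SV_n(y-1)\bigr)$. Hence $\|W_{n+1}-W_{m+1}\|_1\leq\|V_n-V_m\|_1$, and we finish by summing over $m\leq j<n$.
\end{proof}

\section{Martingales and Long-Term Behavior}\label{long}

The next lemma is in the spirit of the Kesten--Stigum theorem \cite{KS}. It has a short direct proof.

\begin{lemma}\label{martingale}
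The limit $U_e$ exists almost surely, and $\Prob(U_e>0)=s_e$.
\end{lemma}

\begin{proof}
Call an individual of type $(a,b)$ \emph{fertile} if $b$ is even. For any bounded initial population, let $E_n$ be the number of fertile individuals in generation $n$. Generation $n+1$ then has size $4E_n$. Let $\mathcal F_n$ be the history of the process through generation $n$.

Each $b_j$ in Definition \ref{process} is uniform. So a fertile individual has on average two fertile children, and it has at most four. Thus $2^{-n}E_n$ is a nonnegative martingale whose increments have variance $O(2^{-n})$. It converges almost surely and in $L^2$ to a limit $\Lambda$. In particular $U_e$ exists. For a single ancestor of uniform type, $\Lambda$ has mean $1/2$, so it is positive with some probability $\theta>0$.

Now take a fertile individual of any type. Its child $1$ is fertile with probability $1/2$. Given that, child $1$ of this child has a uniform type. Hence, for any initial population,
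$$\Prob(\Lambda>0\mid\mathcal F_n)\geq\theta/2\qquad\text{on the event }E_n>0.$$
By L\'evy's zero-one law, the left side tends almost surely to the indicator of $\{\Lambda>0\}$. So $\Lambda>0$ almost surely on survival. Clearly $\Lambda=0$ on extinction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintwo}]
Let $y$ be uniform in $k$. For fixed $m$, Theorem \ref{local} shows that $W_{m+1}(y)$ converges in law to $2^{-m-1}Z_m^*$ as $p\to\infty$. These random variables converge to $U_e$ as $m\to\infty$. Since $n=o(p^{1/12})$, Proposition \ref{stable} gives
$$\limsup_{p\to\infty}\|W_n-W_{m+1}\|_1\ll2^{-m/2}.$$
Testing against bounded Lipschitz functions and letting $m\to\infty$ proves (2).

The interval $(0,\infty)$ is open, so (2) and Lemma \ref{martingale} give
$$\liminf\#I_n/p\geq\Prob(U_e>0)=s_e.$$
On the other hand, $I_n\subseteq I_{m+1}$ once $n>m$. So Theorem \ref{local} gives $\limsup\#I_n/p\leq\Prob(Z_m^*>0)$ for every $m$. Letting $m\to\infty$ proves (1). The numerical bounds are \eqref{bounds}.
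\end{proof}

\begin{proof}[Proof of Corollary \ref{mixcor}]
The distance from $\mu_n$ to $\pi_p$ is nonincreasing in $n$, so we may assume $n\to\infty$. By hypothesis $\|p\pi_p-W_n\|_1\to0$. Hence $p\pi_p(y)$ converges in law to $U_e$, and $\liminf\#\supp\pi_p/p\geq s_e$ as above. The matching upper bound follows from $\supp\pi_p\subseteq I_n$.
\end{proof}

These results lead to the following replacement for the limit in Conjecture \ref{heconj}.

\begin{conjecture}
For each $e\geq2$, we have $\#R_p/p\to s_e$ as $p\to\infty$ through primes with $v_2(p-1)=e$. In particular, $\#R_p/p$ has no limit along the primes $p\equiv1\pmod4$.
\end{conjecture}

Theorem \ref{local} gives $\limsup\#R_p/p\leq s_e$. Our methods do not exclude that, at times beyond $p^{1/12}$, the chain drains slowly into a smaller closed set of states.

\end{document}
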